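\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\centerline{\bf A short solution of the functional equation}
\medskip
\centerline{\bf of the quantum three-body problem}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip
\noindent Buchstaber and Perelomov showed that the nondegenerate meromorphic
solutions of
\[ (f(x)+g(y)+h(z))^2=F(x)+G(y)+H(z),\qquad x+y+z=0, \]
are expressed through the Weierstrass $\zeta$-function. We prove their theorem
by differentiating the equation once and expanding it at a pole.
\bigskip

\noindent The functional equation
\begin{equation}\label{main}
(f(x)+g(y)+h(z))^2=F(x)+G(y)+H(z),\qquad x+y+z=0,
\end{equation}
has six unknown functions and contains the Frobenius--Stickelberger identity
[FS 1880] as a special case. It was solved by Buchstaber and Perelomov
[BP 1996], and later more simply by Braden and Byatt-Smith [BBS 1999].

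This note gives a shorter proof of the main theorem of [BP 1996]. A pole of
any one of $f,g,h$ forces the derivatives of the other two to be mirror images
of each other. Once this is known, two Taylor coefficients give the
differential equation of the $\wp$-function. Section 1 recalls the origin of
the problem and the earlier methods, and Section 2 contains the proof. The
Appendix, which the proof does not use, treats the solutions without poles.

\bigskip
{\bf 1.} Consider three particles on a line with coordinates $q_1,q_2,q_3$, and
put $x=q_2-q_3$, $y=q_3-q_1$, $z=q_1-q_2$. Let
$\Psi=\psi_1(x)\psi_2(y)\psi_3(z)$, and let $f,g,h$ be the logarithmic
derivatives of the three factors. Then
\[ \Psi^{-1}\Delta\Psi=2(f'+g'+h')+3(f^2+g^2+h^2)-(f+g+h)^2. \]
Thus (\ref{main}) says that $\Psi$ solves a Schr\"odinger equation whose
potential is a sum of pair terms. For identical particles, $f=g=h$ is odd.
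This case was introduced by Sutherland [Su 1975] and solved by Calogero
[Ca 1975] through an expansion in a small argument.

For three different functions, the proof in [BP 1996] passes through two
auxiliary functional equations of addition type. It solves them and then
removes the extraneous solutions with an identity for the $\sigma$-function.
The simplest earlier proof known to us is that of [BBS 1999], which requires
only finite differentiability and no poles. It starts from a determinantal
equation obtained by differentiating (\ref{main}) three times. One function is
eliminated by further differentiation, and a specially chosen combination of
two $3\times3$ determinants is factorized. Both factors are then integrated,
the constants of integration are identified, and the shifts are fixed by the
same $\sigma$-identity.

The proof below needs none of these steps. Its expansion (Lemma 2) follows
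Calogero's idea; as remarked in [BBS 1999], the case $f=g=h$ is easy when a
pole is assumed. Expansion at a pole was also applied to a different equation
with three unknown functions in [BFV 1994, Section 4]. The principle behind
Lemma 1, that a singularity forces a reflection symmetry, appears for commuting
differential operators in [Ta 2003]. Our observation is that Lemma 1, used
twice, lets Calogero's method handle three different functions, with no
assumption on parity or on the positions and orders of the poles.

\bigskip
{\bf 2.} All functions are meromorphic on $\mathbb C$. As in [BP 1996], a
solution of (\ref{main}) is {\em nondegenerate} if each of $f,g,h$ has a pole.

Let $\zeta(x)=x^{-1}+O(x^3)$ and $\wp=-\zeta'$ be the Weierstrass functions
with arbitrary invariants $g_2,g_3\in\mathbb C$; the first is odd and the
second is even. When $g_2^3=27g_3^2$, this means as usual that
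$\zeta(x)=k\cot kx+k^2x/3$ or $\zeta(x)=1/x$. We use two classical facts
(see [WW 1927, Chapter XX]). Their short proofs are recalled at the end of this
section.

\medskip\noindent
(A) Every nonconstant meromorphic solution of $(p')^2=4p^3-g_2p-g_3$ has the
form $p(x)=\wp(x-a)$.

\smallskip\noindent
(B) The Frobenius--Stickelberger identity: if $x+y+z=0$, then
\[ (\zeta(x)+\zeta(y)+\zeta(z))^2=\wp(x)+\wp(y)+\wp(z). \]

Write $(f_1,f_2,f_3)=(f,g,h)$ and $(F_1,F_2,F_3)=(F,G,H)$.

\medskip
{\bf Theorem} [BP 1996]. {\em The nondegenerate solutions of} (\ref{main})
{\em are exactly}
\begin{align}
f_j(x)&=\alpha\,\zeta(x-a_j)+\beta x+\gamma_j,\label{small}\\
F_j(x)&=\alpha^2\wp(x-a_j)+2\alpha\gamma\,\zeta(x-a_j)+\frac{\gamma^2}{3}
        +(bx+c_j),\label{big}
\end{align}
{\em where the invariants $g_2,g_3$ are the same for $j=1,2,3$, and}
\[ \alpha\ne0,\qquad a_1+a_2+a_3=0,\qquad
   \gamma_1+\gamma_2+\gamma_3=\gamma,\qquad c_1+c_2+c_3=0. \]

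The terms $bx+c_j$ cancel in $F(x)+G(y)+H(z)$, so they can be added to any
solution. In [BP 1996] they are omitted from the statement and appear among the
symmetries of the equation.

\medskip
{\bf Proof.} Take $x$ and $z$ as independent variables and put
\[ S=f(x)+g(-x-z)+h(z). \]
Differentiating (\ref{main}) with respect to $x$ gives
\begin{equation}\label{diff}
2\,[f'(x)-g'(-x-z)]\,S=F'(x)-G'(-x-z).
\end{equation}
Whenever we expand in $z$ about a point $c$, we fix $x$ so that $f,F$ are
regular at $x$ and $g,G$ are regular at $-x-c$. This excludes only a discrete
set, so the resulting identities in $x$ hold everywhere.

\medskip
{\bf Lemma 1.} {\em If $h$ has a pole at $c$, then $f'(x)=g'(-x-c)$. If
$g''\not\equiv0$, this pole is simple.}

\medskip
{\bf Proof.} Let $m$ be the order of the pole. At $z=c$ the right side of
(\ref{diff}) is regular, while $S$ has a pole of order $m$. Hence
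\[ f'(x)-g'(-x-z)=O\bigl((z-c)^m\bigr). \]
Setting $z=c$ gives the first assertion. If $m\ge2$, the $z$-derivative also
vanishes at $c$, so $g''(-x-c)\equiv0$. \hfill$\square$

\medskip
Now let the solution be nondegenerate, so that $g''\not\equiv0$ and $h$ has a
pole $c$. The shift $(y,z)\mapsto(y-c,z+c)$ preserves both equation
(\ref{main}) and the family (\ref{small}), so we may assume $c=0$. By Lemma 1,
\[ h(z)=\frac{\alpha}{z}+h_0+\beta z+O(z^2),\qquad\alpha\ne0, \]
and we can define a nonconstant function $p$ by
\begin{equation}\label{defp}
f'(x)=g'(-x)=\beta-\alpha\,p(x).
\end{equation}

{\bf Lemma 2.} {\em The function $p$ satisfies $p'''=12\,pp'$.}

\medskip
{\bf Proof.} By (\ref{defp}), the quantity $\kappa=f(x)+g(-x)+h_0$ is constant,
the square bracket in (\ref{diff}) equals $\alpha\,[p(x+z)-p(x)]$, and
\[ S=\frac{\alpha}{z}+\kappa+(\beta-g'(-x))\,z+O(z^2)
    =\kappa+\alpha\Bigl(\frac1z+p(x)\,z+O(z^2)\Bigr). \]
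Substitute this in (\ref{diff}), move the terms containing $\kappa$ to the
right, and divide by $2\alpha^2$. Each term on the right then depends only on
$x$ or only on $x+z$. So, for some meromorphic $M$ and $N$,
\[ [p(x+z)-p(x)]\Bigl(\frac1z+p(x)\,z+O(z^2)\Bigr)=M(x)+N(x+z). \]
The coefficients of $z$ and $z^2$ give
\[ \tfrac12\,p''=N',\qquad \tfrac16\,p'''+pp'=\tfrac12\,N''. \]
Therefore $\frac16p'''+pp'=\frac14p'''$, as claimed. \hfill$\square$

\medskip
Integrating, we get $p''=6p^2-g_2/2$ and then $(p')^2=4p^3-g_2p-g_3$, for some
constants $g_2,g_3$. By (A), $p(x)=\wp(x-a)$, and (\ref{defp}) becomes
\[ f'(x)=\beta-\alpha\,\wp(x-a),\qquad g'(y)=\beta-\alpha\,\wp(y+a). \]
In particular, $f$ has a pole at $a$. Lemma 1, with the roles of $f$ and $h$
exchanged, now gives
\[ h'(z)=g'(-z-a)=\beta-\alpha\,\wp(z). \]
This proves (\ref{small}), with $(a_1,a_2,a_3)=(a,-a,0)$.

Finally, take any $f,g,h$ of the form (\ref{small}). Each has a pole, and for
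$x+y+z=0$ we have
\[ f(x)+g(y)+h(z)
   =\alpha\,[\zeta(x-a_1)+\zeta(y-a_2)+\zeta(z-a_3)]+\gamma. \]
The three arguments of $\zeta$ add up to zero, so (B) shows that the functions
(\ref{big}) satisfy (\ref{main}). Any other admissible $F,G,H$ differ from
these by functions $\Phi_j$ with $\Phi_1(x)+\Phi_2(y)+\Phi_3(z)=0$.
Differentiation gives $\Phi_1'(x)=\Phi_2'(y)=\Phi_3'(z)$. Any two of the
variables are independent, so the $\Phi_j$ are linear with a common slope, and
their constant terms add up to zero. Such terms are already included in
(\ref{big}). This completes the proof of the Theorem. \hfill$\square$

\medskip
{\bf Remark.} Of the nondegeneracy assumption we used only that one of $f,g,h$
has a pole and another is not linear.

\medskip
For completeness, here are the standard proofs of the two classical facts.

\smallskip
{\em Proof of} (A). The function $\wp$ omits at most one value, so there are
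regular points $x_0,t$ with $p(x_0)=\wp(t)$. Replacing $t$ by $-t$ if
necessary, we also have $p'(x_0)=\wp'(t)$. Both functions solve
$p''=6p^2-g_2/2$, so $p(x)=\wp(x-x_0+t)$ by uniqueness.

\smallskip
{\em Proof of} (B). Let $g_2^3\ne27g_3^2$ and fix $x$ outside the period
lattice. The function
\[ D(z)=[\zeta(x)-\zeta(x+z)+\zeta(z)]^2-\wp(x)-\wp(x+z)-\wp(z) \]
is elliptic. The bracket equals $z^{-1}+\wp(x)z+O(z^2)$, so $D(z)=O(z)$ at
$z=0$. Since $D(-x-z)=D(z)$, it is also regular at $z=-x$. Hence $D\equiv0$ by
Liouville's theorem. The Laurent coefficients of $\zeta$ are polynomials in
$g_2,g_3$, so the identity persists when $g_2^3=27g_3^2$.

\bigskip
\centerline{\bf Appendix}
\medskip

The entire solutions lie outside the Theorem, but they too were found in
[BP 1996, Corollary 17] and [BBS 1999]. We add a short derivation. It rests on
the classical idea behind the converse of Abel's theorem in web geometry (see
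[BB 1938]): three arcs whose points are collinear when $x+y+z=0$ lie on one
cubic.

\medskip
{\bf Proposition.} {\em Let $f,g,h$ be entire functions, none of them linear,
that satisfy} (\ref{main}) {\em with some $F,G,H$. Then either
$f_j(x)=\alpha_je^{\lambda x}+\beta x+\gamma_j$ for $j=1,2,3$, or
$f_j(x)=\alpha x^2+\beta_jx+\gamma_j$ for $j=1,2,3$.}

\medskip
{\bf Proof.} Put $u=f'(x)$, $v=g'(y)$, $w=h'(z)$, and take $x,y$ as independent
variables. Applying $\partial_x\partial_y$ to (\ref{main}) gives
$(f+g+h)\,w'+(u-w)(v-w)=H''(z)/2$. Applying $\partial_x-\partial_y$ to this
gives the determinantal equation of [BP 1996]:
\[ u'(v-w)+v'(w-u)+w'(u-v)=0. \]
Since $u,v,w$ are nonconstant, there is a ball in the $(x,y)$-plane on which
they are pairwise distinct. There the equation says that some polynomial
$L(t)=\lambda t+\mu$, with coefficients holomorphic in $(x,y)$, takes the
values $u',v',w'$ at $t=u,v,w$. Let $Q(t)=(t-u)(t-v)(t-w)$. For polynomials in
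$t$, a prime means $\partial/\partial t$, and $d$ acts on the coefficients.

From $L(u)=u'$ we get $(dL)(u)=(u''-\lambda u')\,dx$, and likewise for $v,w$.
As $dL$ has no $t^2$ term, Lagrange interpolation yields
\[ \frac{u''-\lambda u'}{Q'(u)}\,dx+\frac{v''-\lambda v'}{Q'(v)}\,dy
  +\frac{w''-\lambda w'}{Q'(w)}\,dz=0. \]
Since $dz=-dx-dy$, the three coefficients are equal. Call their common value
$\nu/2$ and put $P=L^2+\nu Q$. Then
\begin{equation}\label{cubic}
P(u)=(u')^2,\qquad P'(u)=2u'',
\end{equation}
and likewise for $v,w$. The differential of the first relation is $(dP)(u)=0$.
So $dP$ vanishes at $u,v,w$, and comparing coefficients of $t^3$ gives
$dP=Q\,d\nu$. The differential of the second relation now shows that
$Q'(u)\,d\nu$ is a multiple of $dx$. In the same way $Q'(v)\,d\nu$ is a
multiple of $dy$. Hence $d\nu=0$, and $P$ has constant coefficients.

If $\nu\ne0$, then by (\ref{cubic}) the function $\nu u/4$ plus a suitable
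constant satisfies the equation in (A), so $u$ has a pole. Therefore $\nu=0$.
Then $L^2=P$, so $\lambda$ and $\mu$ are constant, and $u,v,w$ all solve
$u'=\lambda u+\mu$. The cases $\lambda\ne0$ and $\lambda=0$ give the two
families. \hfill$\square$

\end{document}
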